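\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\rk}{rk}

\title{A pathwise proof of convergence for\\ ranking-based rich-get-richer processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Analytis, Gelastopoulos and Stojic proved that if the step distribution of a
random walk in $\R^d$ is selected by the ranking of its components, and a
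rich-get-richer condition holds, then the ranking is almost surely eventually
constant. We give a short proof of this theorem from the inequality
$b^+-a^+\ge\one_{\{a>0\}}(b-a)$ and the Strong Law of Large Numbers for i.i.d.\
variables. The proof uses no stopping times, martingales or estimates of escape
probabilities, and it needs finite first moments where the original assumes
second moments. We also recover the characterization of the possible limit
rankings and the almost sure convergence of the rescaled process.
\end{abstract}

\section{Introduction}

A song at the top of a download chart gains listeners by being there
\cite{salganik}, and the first link on a page of search results attracts clicks
partly because it comes first \cite{joachims}. When position brings success and
success determines position, one expects the order of the competitors to freeze
sooner or later, possibly in an arrangement that owes much to early luck.

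Rigorous results of this kind were first obtained for urns. Hill, Lane and
Sudderth \cite{hill} treated two colors, with the probability of adding a color
given by a possibly discontinuous function of its share. Arthur, Ermoliev and
Kaniovski \cite{arthur} considered any number of colors. A theory devoted to
rankings was developed by Analytis, Gelastopoulos and Stojic \cite{ags}, whose
model is a Markov process $X_n\in\R^d$ with one step distribution for each
ranking of its components. Their main theorem states that, under a reinforcement
assumption and with finite second moments, the ranking converges almost surely.

The only proof we know of is the original one, which has three layers. (Our
description and statement numbers follow the arXiv version of \cite{ags}.) First,
a walk that switches among finitely many laws with positive mean is shown to
stay nonnegative with probability bounded away from zero (Lemma~2.8 there). This
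step uses an auxiliary process and an adaptation of a theorem of Melfi and Page
\cite{melfi}. Second, the bound is turned into a conditional estimate, valid at
every stopping time, for the probability that a lead is never lost, with a
further estimate for ties (Proposition~2.4). Third, the estimates are iterated
along the successive changes of lead (Theorem~2.7).

In this work we replace these layers by an observation about a single path. Add
up the increments of $X^i-X^j$ over just those steps that begin with $i$ ahead of
$j$. A stretch during which $i$ takes the lead and then loses it contributes a
negative amount, so the total is at most zero whenever $i$ is not ahead. On the
other hand, reinforcement and the Strong Law of Large Numbers send the total to
$+\infty$ if it has infinitely many nonzero terms. Hence the lead can be lost
only finitely many times.

The tools are familiar ones. We draw the increments from one i.i.d.\ stack per
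ranking, a standard construction that Peres, Popov and Sousi use for walks with
several step distributions \cite[proof of Proposition~1.4]{pps}. Increments are
also grouped by ranking in the appendix of \cite{ags}. Our bound on the total is
the discrete Tanaka formula with its local time term dropped, and keeping account
of the drift collected on a half-line is a known technique for excited random
walks \cite{zerner}. What we contribute is the observation that these tools give
the theorem directly.

The results are the following. Theorem~\ref{thm:main} is the convergence theorem
of \cite{ags}, under the same reinforcement assumption but with first moments
only and an arbitrary initial distribution. Theorem~\ref{thm:terminal} and
Proposition~\ref{prop:slln} recover, in the same generality, the description of
the limit rankings and the limit of $X_n/n$. No result of \cite{ags} is used in
the proofs.

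\section{Main results}

Sections~\ref{sec:rankings} and~\ref{sec:processes} set up the model, with the
terminology of \cite{ags}. The convergence theorem is proved in
Section~\ref{sec:convergence}. Sections~\ref{sec:terminal} and~\ref{sec:limit}
identify the limits of the ranking and of $X_n/n$.

\subsection{Rankings}\label{sec:rankings}

Write $[d]=\{1,\dots,d\}$. The \emph{ranking} of $x\in\R^d$ is the function
$r=\rk(x)$ on $[d]$ given by
\[
  r(i)=1+\#\{j\in[d]:x_j>x_i\}.
\]
Thus $r(i)<r(j)$ means $x_i>x_j$, and $r(i)=r(j)$ means $x_i=x_j$. The signs of
the differences $x_i-x_j$ determine $\rk(x)$. The finite set of all rankings is
denoted by $\cR$.

\subsection{Ranking-based processes}\label{sec:processes}

For each $r\in\cR$, let $\mu^r$ be a probability distribution on $\R^d$ with
finite first moments and mean $q^r=(q^r_1,\dots,q^r_d)$. We abbreviate
$\mu^r(\{x:x_i>x_j\})$ to $\mu^r(x_i>x_j)$, and likewise for other relations. A
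\emph{ranking-based process} is a sequence $X_n=(X^1_n,\dots,X^d_n)$, $n\ge0$,
such that
\begin{equation}\label{eq:law}
  \PP(X_{n+1}-X_n\in B\mid X_0,\dots,X_n)=\mu^{\rk(X_n)}(B)\quad\text{a.s.}
\end{equation}
for all $n$ and all Borel sets $B\subset\R^d$. Its law is determined by the
$\mu^r$ and the distribution $\nu$ of $X_0$, on which we impose no condition.

All our results concern this law, so we may build the process as we please. Take
independent random vectors $X_0\sim\nu$ and $\xi^r_k\sim\mu^r$, for $r\in\cR$ and
$k\ge1$, and call $\xi^r_1,\xi^r_2,\dots$ the \emph{stack} of $r$. At each step,
the process adds the first unused vector from the stack of its current ranking:
\begin{equation}\label{eq:stack}
  X_{n+1}=X_n+\xi^r_{N^r_n+1}\quad\text{if }\rk(X_n)=r,
  \qquad N^r_n=\#\{0\le m<n:\rk(X_m)=r\}.
\end{equation}

\begin{lemma}\label{lem:stack}
The process defined by \eqref{eq:stack} satisfies \eqref{eq:law}.
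\end{lemma}

This holds because the vector about to be used has not yet been looked at; the
Appendix spells this out. We work with \eqref{eq:stack} from now on. Set
\[
  S^r(k)=\xi^r_1+\dots+\xi^r_k,\qquad W^r_{ij}(k)=S^r_i(k)-S^r_j(k),\qquad k\ge0.
\]
Each $W^r_{ij}$ is an ordinary random walk on $\R$, started at $0$. With
probability one, the following hold for all $r$, $i$ and $j$:
\begin{itemize}
\item[(a)] if $\mu^r(x_i\ne x_j)=0$, then $W^r_{ij}$ is identically zero;
\item[(b)] if $q^r_i>q^r_j$, then $W^r_{ij}(k)\to+\infty$;
\item[(c)] if $\mu^r(x_i>x_j)>0$, then $W^r_{ij}$ makes infinitely many positive
steps.
\end{itemize}
The first statement is immediate, and the other two follow from the Strong Law of
Large Numbers. We discard the null set on which one of them fails.

\subsection{Convergence of ranking}\label{sec:convergence}

We write $\rk(X_n)\to r$ when $\rk(X_n)=r$ for all but finitely many $n$. The
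rich-get-richer condition is expressed through two relations between indices.

\begin{definition}\label{def:dominance}
Index $i$ \emph{quasi-dominates} $j$ if every $r\in\cR$ with $r(i)<r(j)$
satisfies $q^r_i>q^r_j$ or $\mu^r(x_i\ne x_j)=0$. It \emph{dominates} $j$ if, in
addition, every $r\in\cR$ with $r(i)=r(j)$ satisfies $\mu^r(x_i>x_j)>0$ or
$\mu^r(x_i\ne x_j)=0$.
\end{definition}

Say that a real sequence $D_n$ \emph{leaves} a set $A$ at time $n$ if $D_n\in A$
and $D_{n+1}\notin A$. A sequence that leaves $A$ only finitely often is either
eventually in $A$ or eventually outside $A$.

\begin{proposition}\label{prop:leave}
Let $i,j\in[d]$ and $D_n=X^i_n-X^j_n$.
\begin{enumerate}
\item If $i$ quasi-dominates $j$, then a.s.\ $D_n$ leaves $(0,\infty)$ only
finitely often.
\item If $i$ dominates $j$, then a.s.\ $D_n$ also leaves $\{0\}$ only finitely
often.
\end{enumerate}
\end{proposition}

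Before proving the proposition, we deduce the theorem from it. The hypothesis is
Assumption~2.5 of \cite{ags}.

\begin{assumption}[Ranking-based reinforcement]\label{ass}
For all $i,j\in[d]$, at least one of the following holds: $i$ dominates $j$; $j$
dominates $i$; each of $i$ and $j$ quasi-dominates the other.
\end{assumption}

\begin{theorem}[Convergence of ranking]\label{thm:main}
Under Assumption~\ref{ass}, whatever the initial distribution, $\rk(X_n)$
converges almost surely.
\end{theorem}

\begin{proof}
Fix $i\ne j$. In each case of Assumption~\ref{ass}, Proposition~\ref{prop:leave}
provides two of the three sets $(-\infty,0)$, $\{0\}$, $(0,\infty)$ that
$X^i_n-X^j_n$ leaves only finitely often. The sequence is therefore eventually in
one of these two sets, or eventually outside both and hence in the third. So its
sign is eventually constant. The finitely many signs determine the ranking.
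\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:leave}]
1. Let $a^+=\max(a,0)$. For real $a$ and $b$ we have
$b^+-a^+\ge\one_{\{a>0\}}(b-a)$: this reads $b^+\ge b$ if $a>0$, and $b^+\ge0$
otherwise. Summing along the path and sorting the steps by stack gives
\begin{equation}\label{eq:key}
  D_n^+\;\ge\;\sum_{m=0}^{n-1}\one_{\{D_m>0\}}(D_{m+1}-D_m)
  \;=\sum_{r:\,r(i)<r(j)}W^r_{ij}(N^r_n).
\end{equation}
By quasi-dominance, (a) and (b), each walk on the right is identically zero or
tends to $+\infty$. In particular, each is bounded below.

Suppose that $D_n$ leaves $(0,\infty)$ infinitely often. As $\cR$ is finite,
infinitely many of these steps come from the stack of a single ranking $r$, and
$r(i)<r(j)$. Then $N^r_n\to\infty$ and $W^r_{ij}$ is not identically zero, so
$W^r_{ij}(N^r_n)\to+\infty$. By \eqref{eq:key}, $D_n\to+\infty$, a contradiction.

\smallskip
2. Suppose that $D_n$ leaves $\{0\}$ infinitely often. Again, infinitely many of
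these steps come from the stack of a single ranking $r$, now with $r(i)=r(j)$.
Thus every vector of that stack is used, and $W^r_{ij}$ is not identically zero.
By (a) and dominance, $\mu^r(x_i>x_j)>0$. By (c), infinitely many vectors of the
stack move $D_n$ from $0$ into $(0,\infty)$. So $D_n$ is infinitely often outside
$(0,\infty)$ and infinitely often inside it, contradicting part~1.
\end{proof}

\subsection{Terminal rankings}\label{sec:terminal}

A ranking $r$ is \emph{terminal} if $\rk(X_n)\to r$ has positive probability for
some initial distribution. The following criterion is Theorem~2.9 of \cite{ags},
with first moments in place of second. Assumption~\ref{ass} plays no role in it.

\begin{theorem}[Terminal rankings]\label{thm:terminal}
A ranking $r$ is terminal exactly when both of the following hold:
\begin{itemize}
\item $\mu^r(x_i\ne x_j)=0$ whenever $r(i)=r(j)$;
\item $q^r_i>q^r_j$ or $\mu^r(x_i\ne x_j)=0$ whenever $r(i)<r(j)$.
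\end{itemize}
\end{theorem}

The reason is that, once the ranking has settled at $r$, the process reads only
the stack of $r$. Precisely, if $\rk(X_n)=r$ for all $n\ge m$, then
\eqref{eq:stack} gives
\begin{equation}\label{eq:tail}
  X_n=X_m-S^r(N^r_m)+S^r(N^r_m+n-m),\qquad n\ge m.
\end{equation}
The proof follows the reasoning of \cite{ags}, with this identity in place of the
coupling constructed there. We need one classical fact
\cite[Section~XII.2]{feller}: a random walk on $\R$ whose i.i.d.\ steps are
integrable, have mean at most $0$ and are not a.s.\ zero is a.s.\ unbounded below.

\begin{proof}[Proof of necessity]
Let $r$ be terminal and $r(i)\le r(j)$. On the event $\{\rk(X_n)\to r\}$ we have
$X^i_n-X^j_n\ge0$ eventually, so $W^r_{ij}$ is bounded below by \eqref{eq:tail}.
This event has positive probability for some $\nu$, so the fact just quoted gives
$q^r_i>q^r_j$ or $\mu^r(x_i\ne x_j)=0$. If $r(i)=r(j)$, the same holds with $i$
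and $j$ exchanged, which leaves only $\mu^r(x_i\ne x_j)=0$.
\end{proof}

\begin{proof}[Proof of sufficiency]
By (a) and (b), $W^r_{ij}$ vanishes when $r(i)=r(j)$ and is bounded below when
$r(i)<r(j)$. Hence, for a large enough constant $M>0$, the event
\[
  \{W^r_{ij}(k)>-M\text{ for all }k\ge0\text{ and all }i,j\text{ with }r(i)<r(j)\}
\]
has positive probability. Start the process at the point $x$ with $x_i=-Mr(i)$.
On this event, $\rk(x+S^r(k))=r$ for every $k\ge0$. By induction,
$X_n=x+S^r(n)$ for every $n$, so the ranking is always $r$.
\end{proof}

The initial distribution used here is a point mass. Requiring $\nu$ to have
finite second moments, as \cite{ags} does, therefore leads to the same terminal
rankings.

\subsection{Limit theorem for \texorpdfstring{$X_n$}{Xn}}\label{sec:limit}

\begin{proposition}[Strong Law of Large Numbers]\label{prop:slln}
For each $r\in\cR$, we have $X_n/n\to q^r$ a.s.\ on $\{\rk(X_n)\to r\}$. In
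particular, under Assumption~\ref{ass}, $X_n/n$ converges a.s.\ to $q^R$, where
$R=\lim_n\rk(X_n)$ is a.s.\ terminal.
\end{proposition}

\begin{proof}
Divide \eqref{eq:tail} by $n$ and use $S^r(k)/k\to q^r$ a.s. The second claim
follows from Theorem~\ref{thm:main}, since each of the finitely many non-terminal
rankings is the limit with probability zero.
\end{proof}

\section{An application}

The weaker moment condition admits heavy-tailed versions of the urn and online
interface models of \cite{ags}. Suppose that $d$ products are listed by total
revenue. When the ranking is $r$, the next customer picks product $i$ with
probability $p^r_i>0$ and spends on it an amount $V>0$. The amounts are i.i.d.,
each independent of the past and of the product picked, and they have finite mean
but possibly infinite variance. Suppose also that the products have qualities
$u_1,\dots,u_d$, and that $p^r_i>p^r_j$ whenever $u_i\ge u_j$ and $r(i)<r(j)$.

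Here $q^r_i=p^r_i\,\E V$, and $\mu^r(x_i>x_j)=p^r_i>0$ for $i\ne j$. So $i$
dominates $j$ whenever $u_i\ge u_j$, and Assumption~\ref{ass} holds. By the
results above, the list a.s.\ settles on a ranking $R$ without ties, the
probabilities $p^R_i$ decrease strictly down the list, and the share of product
$i$ in total revenue tends to $p^R_i$. Taking $V=1$ gives a ranking-based P\'olya
urn.

\section{Discussion}

The proof of Theorem~\ref{thm:main} consists of the construction
\eqref{eq:stack}, the three properties (a)--(c) of i.i.d.\ sequences, and a
deterministic argument built on \eqref{eq:key}. The original proof asks how
likely each new lead is to be permanent, and so it needs a bound that is uniform
over all possible pasts. Inequality \eqref{eq:key} treats all the leads together,
and no such bound is needed. Moreover, (a)--(c) do not involve $X_0$. For almost
every realization of the stacks, the ranking therefore converges from all
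starting points simultaneously.

The argument is qualitative. It bypasses the uniform estimate of
\cite[Proposition~2.4]{ags} and does not reprove it. We have also not revisited
the Central Limit Theorem of that paper or its results on reaching a terminal
ranking from a prescribed initial distribution. A natural next question is what
\eqref{eq:key} can say, under stronger moment conditions, about the time of the
last change of ranking.

\appendix
\section{Supporting proof}

\begin{proof}[Proof of Lemma~\ref{lem:stack}]
Fix $r_0,\dots,r_n\in\cR$, and let $E=\{\rk(X_m)=r_m\text{ for }0\le m\le n\}$ and
$k_r=\#\{0\le m<n:r_m=r\}$. Let $\mathcal G$ be the $\sigma$-algebra generated by
$X_0$ and the vectors $\xi^r_k$ with $r\in\cR$ and $k\le k_r$. Starting at $X_0$
and drawing from the stacks $r_0,\dots,r_{n-1}$ in this prescribed order produces
$\mathcal G$-measurable vectors $X'_0,\dots,X'_n$. By induction,
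$E=\{\rk(X'_m)=r_m\text{ for }0\le m\le n\}$, and on $E$ we have $X_m=X'_m$ for
$m\le n$. Hence $E\cap F\in\mathcal G$ for every $F\in\sigma(X_0,\dots,X_n)$. On
$E$, the next increment is $\xi^{r_n}_{k_{r_n}+1}$, which has law $\mu^{r_n}$ and
is independent of $\mathcal G$. Therefore
\[
  \PP\bigl(E\cap F\cap\{X_{n+1}-X_n\in B\}\bigr)=\PP(E\cap F)\,\mu^{r_n}(B).
\]
Summing over $r_0,\dots,r_n$ gives \eqref{eq:law}.
\end{proof}

\end{document}
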